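\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{a4wide,enumerate}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Short proofs of existence, uniqueness and attractivity of the
steady spiral for forced mean curvature motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forcadel, Imbert and Monneau proved that forced mean curvature motion has
a unique steadily rotating spiral attached at the origin, and that
suitable solutions approach it along subsequences of times. We give short
elementary proofs of these results. The spiral is obtained from a planar
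polynomial system, and its convexity and the bounds on its speed follow
from the convexity of one explicit function. The Liouville theorem and the
long time convergence both follow from one two-point maximum principle.
This argument needs no sign condition on the gradient, and it gives
convergence without subsequences, at an exponential rate on compact sets.
\end{abstract}

\paragraph{AMS Classification:} 35K55, 35K65, 35B40, 35B53.

\paragraph{Keywords:} spirals, forced mean curvature motion, steady state,
shooting, two-point maximum principle, Liouville theorem.

\section{Introduction}

We consider a curve in the plane that joins the origin to infinity and
moves with normal velocity $V_n=1+\kappa$, where $\kappa$ is its curvature.
When the curve is the graph $\theta=-U(t,r)$ in polar coordinates, we have
\[
\kappa_U=\frac{U_r(2+r^2U_r^2)+rU_{rr}}{(1+r^2U_r^2)^{3/2}},
\]
and the law of motion becomes, for $r>0$,
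\begin{equation}\label{eq:main}
rU_t=\sqrt{1+r^2U_r^2}+U_r\,\frac{2+r^2U_r^2}{1+r^2U_r^2}
+\frac{rU_{rr}}{1+r^2U_r^2}.
\end{equation}
No condition is imposed at $r=0$. Let $\psi=\arctan(-rU_r)$ be the angle
between the curve and the radial direction. Then \eqref{eq:main} can be
written in the geometric form
\begin{equation}\label{eq:geom}
rU_t\cos\psi=1+\kappa_U,\qquad \kappa_U=-\frac1r\,(r\sin\psi)_r,
\end{equation}
or in the divergence form
\begin{equation}\label{eq:div}
rU_t=\sec\psi+U_r-\psi_r .
\end{equation}

By a \emph{Lipschitz solution} we mean a viscosity solution of
\eqref{eq:main} that is globally Lipschitz continuous in $(t,r)$. It extends
continuously to the closure of its domain, and it is smooth in the interior
(Lemma~\ref{lem:interior}). Such solutions are provided by
\cite[Theorem~1.7]{FIM12}. Suppose that $U_0\in W^{2,\infty}_{loc}(0,+\infty)$
is globally Lipschitz continuous, that $(U_0)_r\in W^{1,\infty}$ or
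$\kappa_{U_0}\in L^\infty$, and that $|1+\kappa_{U_0}|\le Cr$ near $r=0$.
Then there is a unique Lipschitz solution for $t>0$ with $U(0,\cdot)=U_0$.
These are the solutions of the Cauchy problem studied by Forcadel, Imbert
and Monneau in \cite{FIM}.

\subsection{Main results}

The first result is the steady state theorem \cite[Theorem~1.4]{FIM}.

\begin{theo}[The steady spiral]\label{th:steady}
There exist $\lambda\ge0$ and a globally Lipschitz, non-increasing function
$\Phi$ on $[0,+\infty)$ such that $\lambda t+\Phi(r)$ solves
\eqref{eq:main} in $\R\times(0,+\infty)$. These requirements determine
$\lambda$, and they determine $\Phi$ up to an additive constant. In
addition:
\begin{enumerate}[\upshape i)]
\item $\frac14\le\lambda\le\frac12$.
\item $\Phi\in C^\infty([0,+\infty))$, the functions $\Phi_r$ and
$\kappa_\Phi$ are non-decreasing, and
\begin{gather*}
-\tfrac12\le\Phi_r\le-\lambda,\qquad 0\le1+\kappa_\Phi\le\lambda r,\\
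\Phi_r(0)=-\tfrac12,\quad\Phi_r(+\infty)=-\lambda,\qquad
\kappa_\Phi(0)=-1,\quad\kappa_\Phi(+\infty)=0.
\end{gather*}
\item For some $a\in\R$ and $C>0$ and for all $r\ge0$,
\[
|\Phi(r)+\lambda r+\lambda\ln(1+r)-a|\le\frac{C}{1+r}.
\]
\end{enumerate}
\end{theo}

The second result says that the steady spiral attracts every Lipschitz
solution that starts at a bounded distance from it.

\begin{theo}[Long time convergence]\label{th:conv}
Let $U$ be a Lipschitz solution in $(0,+\infty)\times(0,+\infty)$ with
$|U(0,\cdot)-\Phi|\le M$. Then there exist $a\in\R$ and $C>0$ such that
\[
|U(t,r)-\lambda t-\Phi(r)-a|\le Ce^{-\gamma(t-cr)}
\quad\mbox{for all}\quad t\ge0,\ r\ge0 .
\]
Here $c>0$ is an absolute constant and $\gamma>0$ depends only on $M$.
\end{theo}

\begin{rem}
This contains \cite[Theorem~1.6]{FIM}, which also assumes
$(U_0)_r\le\Phi_r$ and gives locally uniform convergence along subsequences.
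In \cite[Remark~1.7]{FIM}, subsequences were expected to be necessary, by
analogy with the heat equation on the line. The difference is that
\eqref{eq:main} has a drift which carries perturbations away from the
origin; see Lemma~\ref{lem:linear}.
\end{rem}

The same argument gives the Liouville theorem \cite[Theorem~1.8]{FIM},
without its hypothesis $U_r\le-\delta<0$.

\begin{theo}[Liouville theorem]\label{th:liouville}
Let $U$ be a Lipschitz solution in $\R\times(0,+\infty)$. If
$U-\lambda t-\Phi$ is bounded, then it is constant.
\end{theo}

\subsection{Review of the literature}

The model goes back to the work of Burton, Cabrera and Frank \cite{BCF} on
crystal growth. In \cite{FIM}, the steady spiral is built from the
time-periodic solutions on annuli of Giga, Ishimura and Kohsaka \cite{GIK},
by means of gradient estimates and a passage to the limit. Its uniqueness
and the Liouville theorem rest on Schauder estimates up to the origin, the
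comparison principle of \cite{FIM12}, two further comparison principles (for
small and for large $r$), the strong maximum principle and the sliding
method. Convergence requires one more gradient estimate. Our proofs of
Theorems~\ref{th:steady}, \ref{th:conv} and \ref{th:liouville} use none of
these. Parabolic theory enters only to know that a Lipschitz viscosity
solution is classical for $r>0$.
\medskip

Constructing rotating spirals by ODE methods is not new. The kinematic
equation for the curvature as a function of arc length is analysed in
\cite{IIY,LNY,FGT,GNOT}. It is equivalent to system \eqref{eq:sys} below,
so Lemma~\ref{lem:shoot} belongs to that theory. The variables in
\eqref{eq:sys} are those used by Halldorsson \cite{H} for self-similar
solutions of the unforced flow. The closest work to Sections~\ref{s3} and
\ref{s4} is that of Li and Scheel \cite{LS}, on spirals anchored to a disc
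of positive radius. They obtain existence by shooting in the angular
velocity and uniqueness by monotonicity in that parameter, as we do. They
derive the asymptotics from a centre manifold, and they prove orbital
stability.

For the steady state, the new steps are the following. The asymptotics are
read off from \eqref{eq:div}, with no barrier or invariant manifold. The
convexity of $\Phi$, and with it the bounds on $\Phi_r$ and $\lambda$, comes
from identity \eqref{eq:convex}. The value of $\Phi_{rr}(0)$, and the idea
of bounding $\lambda$ by testing against Archimedean spirals, are taken
from \cite{FIM}.
\medskip

Estimating $W(t,r)-W(t,\rho)$ by the maximum principle with a concave test
function is a device of Kruzhkov \cite{Kr} and of Ishii and Lions
\cite{IL}. Porretta \cite{P} combines it with a Lyapunov function to prove
decay of oscillations for linear equations with a confining drift, in
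analogy with coupling methods for diffusions. Section~\ref{s6} adapts this
idea to \eqref{eq:main}, which is nonlinear, singular at the origin and
degenerate at infinity. A two-point argument also appears in
\cite[Section~7]{FIM}, where it propagates the inequality $U_r\le\Phi_r$.

\subsection{Organization of the article}

Section~\ref{s2} concerns the behaviour of solutions at $r=0$. The steady
spiral is constructed in Section~\ref{s3}. Its asymptotics and uniqueness
are proved in Section~\ref{s4}, and Section~\ref{s5} completes the proof of
Theorem~\ref{th:steady}. Section~\ref{s6} contains the two-point estimate
and the proof of Theorem~\ref{th:liouville}. Theorem~\ref{th:conv} is proved
in Section~\ref{s7}. The appendix collects standard facts on interior
regularity.

\paragraph{Notation.} A dot denotes $d/ds$, and a prime denotes the
derivative of any other function of one variable. The constant $C$ may
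change from line to line. We set
\begin{equation}\label{eq:h}
h(r,\mu)=\sqrt{1+r^2\mu^2}-\mu-\frac{\mu}{1+r^2\mu^2},
\end{equation}
so that \eqref{eq:main} reads $rU_t=h(r,-U_r)+rU_{rr}/(1+r^2U_r^2)$.

\section{Solutions near the origin}\label{s2}

The only fact about the origin that the main theorems require is that
$U_r(t,0)=-\frac12$.

\begin{lem}[Slope at the origin]\label{lem:origin}
A solution of \eqref{eq:main} with $|U_t|,|U_r|\le L$ satisfies
\[
\left|U_r+\tfrac12\right|\le\tfrac13Lr+\tfrac12L^3r^2 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:geom}, $(r\sin\psi)_r=r-r^2U_t\cos\psi$. Integrating from $0$
gives $|\sin\psi-r/2|\le Lr^2/3$. It remains to use $\tan\psi=-rU_r$ and
$|\tan\psi-\sin\psi|\le\frac12|\tan\psi|^3$.
\end{proof}

The next proposition is not used later. We include it because its case
$\beta=\frac13$ is what \cite[Theorem~1.1]{FIM} adds to the Cauchy theory of
\cite{FIM12}. The lifting to $\R^3$ in the proof is the idea of \cite{FIM}.

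\begin{pro}[Regularity up to $r=0$]\label{pro:reg}
Let $U$ be a Lipschitz solution for $t>0$, and let $\beta\in(0,1)$ and
$\delta,R>0$. Then $U-U(T,0)$ is bounded in
$C^{1+\beta/2,2+\beta}_{t,r}([T,T+\delta]\times[0,R])$, uniformly in
$T\ge\delta$.
\end{pro}

\begin{proof}
Multiplying \eqref{eq:main} by $(1+r^2U_r^2)/r$ gives
\[
(1+r^2U_r^2)U_t=U_{rr}+\frac{1+2U_r}{r}+G(r,U_r),\qquad
G(r,p)=\frac{(1+r^2p^2)^{3/2}-1}{r}+rp^3,
\]
and $G$ is smooth on $\R^2$. By Lemma~\ref{lem:origin}, $U_{rr}$ is
therefore bounded for bounded $r$, uniformly in $t$. Inequality
\eqref{eq:interp}, applied to $U(t,\cdot)-U(t',\cdot)$ with
$\ell=|t-t'|^{1/2}$, shows that $U_r$ is also $\frac12$-H\"older in $t$
there.

For $X\in\R^3$, set $V(t,X)=U(t,|X|)+|X|/2-U(T,0)$. For $X\ne0$ we have
$V_t=A\Delta V+f$, where $A=(1+r^2U_r^2)^{-1}$ and $f=A\,G(r,U_r)$ are
evaluated at $r=|X|$. On $Q=(T-\delta/2,T+2\delta)\times\{|X|<R+1\}$, the
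functions $A$, $1/A$ and $f$ are bounded in $C^{\beta/2,\beta}$, uniformly
in $T$. Let $v$ be the solution of this linear equation in $Q$ with the
boundary values of $V$ (Proposition~\ref{pro:schauder}). Since $1/|X|$ is
harmonic and blows up at $0$, the maximum principle gives
$|V-v|\le\eps/|X|$ for all $\eps>0$. Hence $V=v$, and the estimate of
Proposition~\ref{pro:schauder} concludes the proof.
\end{proof}

\section{Construction of the steady state}\label{s3}

The aim of this section is the following result.

\begin{pro}[Existence]\label{pro:exist}
There exist $\lambda>0$ and $\Phi\in C^\infty([0,+\infty))$ such that
$\lambda t+\Phi(r)$ solves \eqref{eq:main} and $q:=-\Phi_r$ satisfies
\[
q>0,\qquad q(0)=\tfrac12,\qquad q(+\infty)=\lambda .
\]
Moreover $\kappa_\Phi$ increases from $-1$ to $0$, and
$1+\kappa_\Phi\le\lambda r$.
\end{pro}

We look for $x=r\cos\psi$ and $y=r\sin\psi$ as functions of the arc length
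$s$. With $k=-\kappa_\Phi$, this leads to the system
\begin{equation}\label{eq:sys}
\dot x=1-ky,\qquad\dot y=kx,\qquad k=1-\lambda x,\qquad x(0)=y(0)=0,
\end{equation}
which has no singularity. Since $\frac{d}{ds}(x^2+y^2)=2x$, we have
$\sqrt{x^2+y^2}\le s$, and the solution exists for all $s\ge0$.

\begin{lem}[Shooting]\label{lem:shoot}
For some $\lambda\in(0,2)$, we have $x>0$ and $k>0$ for all $s>0$.
\end{lem}

\begin{proof}
Let $\lambda\in[0,2]$. Since $\dot x(0)=k(0)=1$, there is a maximal interval
$(0,s_\lambda)$ on which $x>0$ and $k>0$. On this interval $0<k\le1$ and
$|y|\le s$, so that
\begin{equation}\label{eq:start}
s-s^2/2\le x\le s .
\end{equation}
In particular $s_\lambda\ge\frac12$.

Suppose that $s_\lambda<+\infty$ for every $\lambda\in[0,2]$. Since
$k+\lambda x=1$, exactly one of $x$ and $k$ vanishes at $s_\lambda$. This
zero is simple. Indeed, if $k=0$, then $\dot k=-\lambda\neq0$. If $x=0$, then
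$\dot x=1-y\ne0$, because the equilibrium $(0,1)$ cannot be reached in
finite time. By continuous dependence on $\lambda$, the sets
\[
\{\lambda:\ x(s_\lambda)=0\}\quad\mbox{and}\quad\{\lambda:\ k(s_\lambda)=0\}
\]
are open in $[0,2]$, and they partition this interval. The first contains
$0$, for which $x=\sin s$. The second contains $2$, since by
\eqref{eq:start} $x$ reaches $\frac12$ before it can vanish. This
contradicts the connectedness of $[0,2]$. Hence $s_\lambda=+\infty$ for some
$\lambda$, which can be neither $0$ nor $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:exist}]
Take $\lambda$ from Lemma~\ref{lem:shoot}, and set $r=\sqrt{x^2+y^2}$. For
$s>0$ we have $y>0$ and $r\dot r=x>0$.

\paragraph{Step 1: behaviour at infinity.}
We have $\ddot x=\lambda y\dot x-k^2x$. If $\dot x(s_0)\le0$ for some
$s_0>0$, then $\dot x$ is negative and decreasing after $s_0$, which
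contradicts $x>0$. Therefore $\dot x>0$, that is, $ky<1$. Since $r\dot r=x$
is positive and increasing, $r\to+\infty$. Since $x<1/\lambda$, also
$y\to+\infty$. Hence $k\to0$, and $x$ increases from $0$ to $1/\lambda$.

\paragraph{Step 2: behaviour at the origin.}
By \eqref{eq:sys}, the functions $x/s$ and $y/s^2$ are smooth up to $s=0$,
where they equal $1$ and $\frac12$. So $r/s$ is smooth and equals $1$ at
$s=0$, and $s\mapsto r$ is a smooth diffeomorphism of $[0,+\infty)$. It
follows that
\[
q:=\frac{y}{rx}
\]
is a smooth positive function of $r\in[0,+\infty)$ with $q(0)=\frac12$.
Step~1 gives $q(+\infty)=\lambda$.

\paragraph{Step 3: the profile.}
Let $\Phi(r)=-\int_0^rq$. Its angle $\psi$ satisfies $\tan\psi=y/x$, so
$x=r\cos\psi$ and $y=r\sin\psi$. Thus $\kappa_\Phi=-\dot y/(r\dot r)=-k$, and
\[
1+\kappa_\Phi=\lambda x=\lambda r\cos\psi .
\]
This is \eqref{eq:geom} for $U=\lambda t+\Phi$. Together with Step~1, it
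also gives the assertions on $\kappa_\Phi$.
\end{proof}

\section{Asymptotics and uniqueness}\label{s4}

Both results of this section come from \eqref{eq:div}, which for a steady
state reads
\begin{equation}\label{eq:psi}
\lambda r=\sec\psi-q-\psi',\qquad q=\frac{\tan\psi}{r}.
\end{equation}

\subsection{Asymptotics}

\begin{pro}[Expansion at infinity]\label{pro:asym}
The profile of Proposition~\ref{pro:exist} satisfies
Theorem~\ref{th:steady}~{\rm iii)}.
\end{pro}

\begin{proof}
Since $q\to\lambda>0$, we have $\sec\psi=\sqrt{1+r^2q^2}=rq+O(1/r)$. So
\eqref{eq:psi} gives, for $r\ge2$,
\[
q=\lambda+\frac{\lambda+\psi'}{r-1}+O(r^{-2}).
\]
As $\psi$ is bounded, this implies
\[
\Bigl(\Phi+\lambda r+\lambda\ln(1+r)+\frac{\psi}{r-1}\Bigr)'=O(r^{-2}).
\]
The function in parentheses therefore equals $a+O(1/r)$ for some $a\in\R$,
and its last term is $O(1/r)$. On $[0,2]$ the estimate holds by continuity.
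\end{proof}

\subsection{Uniqueness}

\begin{pro}[Uniqueness]\label{pro:unique}
For $i=1,2$, let $\lambda_it+\Phi_i(r)$ be a Lipschitz solution with
$\Phi_i'\le0$. Then $\lambda_1=\lambda_2$ and $\Phi_1-\Phi_2$ is constant.
\end{pro}

\begin{proof}
The angles $\psi_i$ take values in $[0,\pi/2)$ and tend to $0$ as $r\to0$.
Assume $\lambda_1\le\lambda_2$ and set $d=\psi_2-\psi_1$. By \eqref{eq:psi},
$d'\le b(r)\,d$, where $b(r)$ is the average, between $\psi_1(r)$ and
$\psi_2(r)$, of
\[
\frac{\partial}{\partial\psi}\Bigl(\sec\psi-\frac{\tan\psi}{r}\Bigr)
=\frac{\sin\psi-1/r}{\cos^2\psi}.
\]
The function $b$ is continuous on $(0,+\infty)$ and negative on $(0,1]$.
Letting $\eps\to0$ in $d(r)\le d(\eps)\exp\int_\eps^rb$, we get
$\psi_2\le\psi_1$.

On the other hand, integrating \eqref{eq:psi} gives
\[
\frac{\lambda_iR^2}{2}=\int_0^R\sec\psi_i\,dr+O(R)
\quad\mbox{as}\quad R\to+\infty .
\]
Since $0\le\psi_2\le\psi_1$, we obtain $\lambda_2\le\lambda_1$. So
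$\lambda_1=\lambda_2$, and exchanging the indices gives $\psi_1=\psi_2$.
\end{proof}

\section{Convexity of the profile and bounds on the angular velocity}
\label{s5}

From now on, $\lambda$, $\Phi$ and $q$ are those of
Proposition~\ref{pro:exist}. In terms of \eqref{eq:h}, the equation for $q$
is
\begin{equation}\label{eq:q}
\frac{rq'}{1+r^2q^2}=h(r,q)-\lambda r .
\end{equation}
Thus the sign of $h(r,\mu)-\lambda r$ tells in which direction $q$ can cross
the level $\mu$ at radius $r$. The key observation is that
\emph{$h(\cdot,\mu)$ is convex for $0\le\mu\le\frac12$}. Indeed, with
$\tan\vartheta=r\mu$,
\begin{equation}\label{eq:convex}
h_{rr}=\mu^2\bigl(\cos^3\vartheta-6\mu\cos^4\vartheta+8\mu\cos^6\vartheta\bigr)
=\mu^2\cos^3\vartheta\,(1+2\mu\cos3\vartheta).
\end{equation}

\begin{pro}[Convexity of the profile]\label{pro:convex}
We have $q'\le0$. Moreover $\lambda\le q\le\frac12$ and $\lambda<\frac12$.
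\end{pro}

\begin{proof}
Differentiating \eqref{eq:q} at $r=0$ gives $q'(0)=-2q'(0)-\lambda$, so
$q'(0)=-\lambda/3<0$. In view of $q(0)=\frac12$ and $q(+\infty)=\lambda$, it
is enough to prove that $q'\le0$.

Suppose that the set $\{q'>0\}$ is not empty. At its infimum $q<\frac12$, so
there is $r_2$ with $q'(r_2)>0$ and $\mu:=q(r_2)\in(0,\frac12)$. Let $r_1>0$
be the first radius at which $q=\mu$. Then $q'(r_1)\le0$ and $r_1<r_2$. By
\eqref{eq:q}, the convex function $g(r)=h(r,\mu)-\lambda r$ satisfies
$g(r_1)\le0<g(r_2)$. Hence
\[
g>0\ \mbox{ on }[r_2,+\infty)\qquad\mbox{and}\qquad
\mu-\lambda=\lim_{r\to+\infty}\frac{g(r)}{r}>0 .
\]
Since $q(+\infty)=\lambda<\mu$, there is a first radius $r_3>r_2$ with
$q(r_3)=\mu$. There $q'(r_3)\le0$, so $g(r_3)\le0$, a contradiction.
\end{proof}

\begin{lem}[Lower bound on $\lambda$]\label{lem:lower}
We have $\lambda\ge\frac14$.
\end{lem}

\begin{proof}
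The number $\sqrt{\lambda/2}$ lies strictly between $\lambda$ and $\frac12$,
so $2q^2=\lambda$ at some radius $r$. At this radius, \eqref{eq:q} and
$q'\le0$ give
\[
\sqrt{1+r^2q^2}\le h(r,q)+2q\le\lambda r+2q=2q(1+rq)
\le2\sqrt2\,q\sqrt{1+r^2q^2}.
\]
Hence $1\le8q^2=4\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:steady}]
Combine Propositions~\ref{pro:exist}, \ref{pro:asym}, \ref{pro:unique} and
\ref{pro:convex} with Lemma~\ref{lem:lower}.
\end{proof}

\section{Decay of oscillations and the Liouville theorem}\label{s6}

Given a Lipschitz solution $U$, we write
\[
W(t,r)=U(t,r)-\lambda t-\Phi(r).
\]
By Lemma~\ref{lem:origin}, $W(t,\cdot)$ is $C^1$ up to the origin at all
interior times, with $W_r(t,0)=0$. Theorems~\ref{th:conv} and
\ref{th:liouville} both rest on the following estimate.

\begin{pro}[Decay of oscillations]\label{pro:osc}
Let $M>0$, and let $U$ be a Lipschitz solution for $t>0$ with $|W|\le M$.
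Then
\[
|W(t,r)-W(t,\rho)|\le3M\,e^{\alpha N(1+r)-\alpha t/2}
\quad\mbox{for}\quad t\ge0,\ 0\le\rho\le r,
\]
where $N$ is an absolute constant and $\alpha>0$ depends only on $M$.
\end{pro}

We first write a linear equation for $W$. Its coefficients need to be
controlled only where $W_r$ is small, because we shall use it only at points
where $W$ touches a test function of small slope. This is why no gradient
estimate is required.

\begin{lem}[Linear equation]\label{lem:linear}
For $r>0$ we have $W_t=AW_{rr}+BW_r$, where the coefficients satisfy
\begin{equation}\label{eq:coef}
\frac1{1+r^2}\le A\le1,\qquad-1\le B\le\frac{C_0}{r}-\frac12
\end{equation}
at every point at which $|W_r|\le\lambda/2$. Here $C_0>0$ is an absolute
constant.
\end{lem}

\begin{proof}
Set $A=(1+r^2U_r^2)^{-1}$ and
$H(r,\mu)=h(r,\mu)/r+\Phi_{rr}(r)/(1+r^2\mu^2)$. Subtracting the equations
for $U$ and for $\lambda t+\Phi$ gives
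\[
W_t=AW_{rr}+H(r,q-W_r)-H(r,q).
\]
So we can take $B=-H_\mu(r,\mu)$ for some $\mu$ between $q$ and $q-W_r$.
With $\tan\vartheta=r\mu$, this is
\[
B=-\sin\vartheta+\frac{1+\cos^2\vartheta\cos2\vartheta}{r}
+\frac{2r^2\mu\,\Phi_{rr}}{(1+r^2\mu^2)^2}.
\]
Suppose $|W_r|\le\lambda/2$. Then $|U_r|\le1$, which gives the bounds on $A$.
Also $\mu\ge q/2\ge\lambda/2$. Since $\Phi_{rr}\ge0$, we get $B\ge-1$ and
\[
B\le-\sin\Bigl(\arctan\frac{\lambda r}{2}\Bigr)+\frac2r
+\frac{16}{\lambda}\,\frac{\Phi_{rr}}{1+r^2q^2}.
\]
The last fraction is continuous on $[0,+\infty)$. By \eqref{eq:q} it equals
$\lambda-h(r,q)/r$, which tends to $0$ at infinity. So the right-hand side
is $O(1/r)$ at the origin and tends to $-1$ at infinity. This gives $C_0$.
\end{proof}

Next we build one test function that handles small and large radii together.

\begin{lem}[Test function]\label{lem:test}
There exist a smooth function $\Theta$ on $\{0\le\rho\le r\}$ and an absolute
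constant $N$ such that
\[
5r\le\Theta\le N(1+r),\qquad|\nabla\Theta|\le N,\qquad\Theta_\rho<0,
\]
and such that, for $0<\rho\le r$,
\[
\cL\Theta:=A\Theta_{rr}+B\Theta_r+\bar A\Theta_{\rho\rho}+\bar B\Theta_\rho\le-1
\]
whenever $(A,B)$ satisfies \eqref{eq:coef} at $r$ and $(\bar A,\bar B)$
satisfies \eqref{eq:coef} at $\rho$.
\end{lem}

\begin{proof}
Let $\sigma=6\sqrt{1+r^2}-\rho$, so that $5r\le\sigma\le6(1+r)$. By
\eqref{eq:coef},
\[
\cL\sigma\le\frac{6+6C_0-3r}{\sqrt{1+r^2}}+1 .
\]
Hence $\cL\sigma\le K:=7+6C_0$ everywhere, and $\cL\sigma\le-1$ for
$r\ge R$, where $R$ is an absolute constant. Set $m=(2K+1)(1+R^2)$ and
define $\Theta=\phi(\sigma)$ by
\[
\phi(0)=0,\qquad\phi'=1+E,\qquad
E(\sigma)=\exp\bigl(m(6\sqrt{1+R^2}-\sigma)\bigr).
\]
On $[0,+\infty)$ the function $\phi'$ is bounded and at least $1$, which
gives the first three properties. Since $\phi''=-mE$ and $\sigma_\rho=-1$,
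\[
\cL\Theta\le(1+E)\,\cL\sigma-mE\bar A .
\]
If $r\ge R$, this is at most $-1$. If $r\le R$, then $E\ge1$ and
$m\bar A\ge2K+1$, so it is at most $2KE-(2K+1)E\le-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:osc}]
Let $w$ be either $W$ or $-W$. For $t\ge0$ and $0\le\rho\le r$, set
\[
D=w(t,r)-w(t,\rho),\qquad Z=3Me^{\alpha(\Theta(r,\rho)-t/2)},\qquad
\alpha=\min\Bigl(\frac1{4N^2},\frac{\lambda}{4MN}\Bigr).
\]
It suffices to prove that $D<Z$. Assume that this fails.

\paragraph{Step 1: a contact point.}
Since $D\le2M$, we have $D<Z$ when $t\le10r$, and in particular at $t=0$.
We also have $D<Z$ when $\rho=r$. By compactness, there is a first time
$t>0$ at which $Z-D$ vanishes, at some point with $\rho<r$. At that time
$Z-D\ge0$ everywhere. The case $\rho=0$ is impossible, because there
\[
(Z-D)_\rho=Z_\rho+w_r(t,0)=Z_\rho<0 .
\]
So $0<\rho<r$, and at the contact point
\[
w_r(t,r)=Z_r,\quad-w_r(t,\rho)=Z_\rho,\quad
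D_{rr}\le Z_{rr},\quad D_{\rho\rho}\le Z_{\rho\rho},\quad D_t\ge Z_t .
\]

\paragraph{Step 2: contradiction.}
At this point $Z=D\le2M$, so $|\nabla Z|\le\alpha NZ\le\lambda/2$. Therefore
the coefficients of Lemma~\ref{lem:linear} satisfy \eqref{eq:coef} both at
$(t,r)$ and at $(t,\rho)$. Forming $\cL$ with these coefficients, we obtain
\[
-\frac\alpha2Z=Z_t\le D_t=\cL D\le\cL Z
\le\alpha Z\bigl(\cL\Theta+\alpha|\nabla\Theta|^2\bigr)\le-\frac{3\alpha}4Z .
\]
This is impossible since $Z>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:liouville}]
Apply Proposition~\ref{pro:osc} to $U(t_0+\cdot,\cdot)-\lambda t_0$ and let
$t_0\to-\infty$. This shows that $W$ does not depend on $r$. Then $W_t=0$ by
Lemma~\ref{lem:linear}.
\end{proof}

\section{Long time convergence}\label{s7}

It remains to check that $W$ stays bounded and that one of its averages
converges.

\begin{proof}[Proof of Theorem~\ref{th:conv}]
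We may assume $M>0$. Let $L$ be a Lipschitz constant of $W$, so that
$|W|\le M+Lt$.

\paragraph{Step 1: $|W|\le M$.}
Fix $T>0$, let $w=\pm W$, and set
\[
z=M+\eps\bigl(1+(r-1)^2+(5+2C_0)t\bigr),
\]
with $\eps>0$ so small that $2\sqrt{\eps LT}\le\lambda/2$. For $t\le T$, we
have $w<z$ if $t=0$ or if $\eps(r-1)^2>LT$. Suppose that $w$ touches $z$ for
the first time at $(t,r)$, with $t\le T$. Then $r>0$, since
$z_r(t,0)<0=w_r(t,0)$. Moreover $|w_r|=2\eps|r-1|\le\lambda/2$, so
\eqref{eq:coef} holds at $(t,r)$. It gives $B(r-1)\le1$ if $r\le1$, and
$B(r-1)\le C_0$ if $r\ge1$. Hence
\[
\eps(5+2C_0)\le w_t\le2\eps A+2\eps B(r-1)\le\eps(4+2C_0),
\]
which is false. So $w<z$ for $t\le T$. Letting $\eps\to0$ proves the claim,
as $T$ is arbitrary.

\paragraph{Step 2: convergence of an average.}
Proposition~\ref{pro:osc} now applies and gives
$\osc_{[0,2]}W(t,\cdot)\le Ce^{-\alpha t/2}$. By \eqref{eq:main} and the
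Lipschitz bound, $W_{rr}$ is bounded on $(0,+\infty)\times[1,2]$. So
\eqref{eq:interp} with $\ell=e^{-\alpha t/4}$ yields
\[
|W_r(t,r)|\le Ce^{-\alpha t/4}\quad\mbox{for}\quad1\le r\le2 .
\]
Consider the average $\overline W(t)=\frac23\int_1^2rW(t,r)\,dr$. Subtracting
the identities \eqref{eq:div} for $U$ and for $\lambda t+\Phi$, we get
\begin{align*}
\frac32\,\overline W'(t)={}&
\int_1^2\Bigl(\sqrt{1+r^2U_r^2}-\sqrt{1+r^2\Phi_r^2}+W_r\Bigr)dr\\
&+\Bigl[\arctan(rU_r)-\arctan(r\Phi_r)\Bigr]_{r=1}^{r=2}
=O(e^{-\alpha t/4}).
\end{align*}
Hence $\overline W(t)=a+O(e^{-\alpha t/4})$ for some $a\in\R$.

\paragraph{Step 3: conclusion.}
By the oscillation bound on $[0,2]$, we also have
$W(t,0)=a+O(e^{-\alpha t/4})$. Proposition~\ref{pro:osc} with $\rho=0$ then
gives
\[
|W(t,r)-a|\le Ce^{\alpha Nr-\alpha t/4}.
\]
This is the theorem, with $\gamma=\alpha/4$ and $c=4N$.
\end{proof}

\appendix

\section{Appendix}

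\subsection{Interpolation and Schauder theory}

If $f\in C^{1,1}(I)$ and $I$ is an interval of length $\ell$, the mean value
theorem gives
\begin{equation}\label{eq:interp}
\sup_I|f'|\le\frac{\osc_If}{\ell}+\ell\,\|f''\|_{L^\infty(I)} .
\end{equation}
We also quote the following classical result; see \cite[Chapter~3]{F}.

\begin{pro}[Linear theory]\label{pro:schauder}
Let $Q$ be the product of a bounded time interval and a ball of $\R^n$. Let
$\beta\in(0,1)$ and $A,f\in C^{\beta/2,\beta}(\overline Q)$, with
$\inf A>0$. For any continuous data on the parabolic boundary, the equation
$v_t=A\Delta v+f$ has a classical solution $v\in C(\overline Q)$ taking
these data. On each compact subset of $Q$, the $C^{1+\beta/2,2+\beta}$ norm
of $v$ is bounded in terms of $\beta$, the two sets, $\sup|v|$, $\inf A$ and
the H\"older norms of $A$ and $f$.
\end{pro}

\subsection{Interior regularity}

The next lemma is standard; compare \cite{FIM12}. It is not needed if one
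considers only classical solutions.

\begin{lem}[Smoothness for $r>0$]\label{lem:interior}
A Lipschitz viscosity solution of \eqref{eq:main} in an open subset of
$\R\times(0,+\infty)$ is of class $C^\infty$.
\end{lem}

\begin{proof}
We work in a small rectangle. A test function touching $U$ from above has
bounded first derivatives at the contact point, so by \eqref{eq:main} its
second derivative in $r$ is at least $-C$ there. Adding the penalization
$(t-t_0)^2/\eps$ shows that the same bound holds for test functions of each
slice $U(t_0,\cdot)$. Thus $U(t_0,\cdot)+Cr^2/2$ is convex, and likewise
$U(t_0,\cdot)-Cr^2/2$ is concave. So $U_r$ exists and is Lipschitz in $r$.
By \eqref{eq:interp} applied to $U(t,\cdot)-U(t',\cdot)$, it is
$\frac12$-H\"older in $t$.

Therefore $U$ is a viscosity solution of a linear equation $U_t=AU_{rr}+f$
with H\"older coefficients and $\inf A>0$. Let $v$ be the classical solution
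with the same boundary values, and let $t_1$ be the initial time of the
rectangle. Using $v\pm\eps(t-t_1)$ as test functions gives $U=v$. The usual
Schauder bootstrap then gives $U\in C^\infty$.
\end{proof}

\end{document}
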